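\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\WR}{\widetilde{\mathcal R}}
\newcommand{\CR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Characterizing expansions with no new smooth functions]{Characterizing the expansions of real closed fields with no new smooth functions}
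\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\WR$ expand a real closed field. We prove that no model of its theory defines a new smooth function on an open semialgebraic set if and only if $\WR$ is definably complete and every definable continuous unary function is algebraic on some interval, with degree bounded in definable families. This replaces the sufficient conditions of Eleftheriou and Savatovsky by an exact one. We deduce that an expansion of the real field by arbitrary nowhere dense subsets of $\R$ defines a new smooth function if and only if it defines $\Z$.

Both results rest on a gluing theorem for functions that are algebraic of degree at most $d$ near a dense set of points. We find the optimal order of differentiability in that theorem: it is $2$ for $d=1$, $5$ for $d=2$, and $d^2$ for $d\ge 3$.
\end{abstract}

\maketitle

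\section{Introduction}

This paper asks exactly when an expansion of a real closed field has the same smooth functions as the field itself. The problem was introduced by Eleftheriou and Savatovsky \cite{ES}, whose main interest was in expansions of the real field $\overline\R$ by a discrete set, such as $\la\overline\R,2^\Z\ra$.

\medskip
\textbf{Throughout, $\CR=\la R,<,+,\cdot\ra$ is a real closed field and $\WR$ is an expansion of it. `Definable' refers to $\WR$ and `semialgebraic' to $\CR$. Parameters are always allowed.}
\medskip

\begin{defn}
The structure $\WR$ has \emph{no new smooth functions} (NS) if every definable $\CC^\infty$ function with open semialgebraic domain is semialgebraic.
\end{defn}

The main theorem of \cite{ES} derives (NS) from three hypotheses. In them, $\dim X$ is the largest $k$ such that some projection of $X$ to $k$ coordinates has interior.
\begin{itemize}
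\item (DP)(I): each definable set has the form $\bigcup_{s\in S}Y_s$, where $\{Y_s\}_{s\in R^m}$ is a semialgebraic family and $S$ is definable of dimension $0$.
\item (DP)(II): each non-empty definable set $X$ contains a relatively open semialgebraic cell of dimension $\dim X$.
\item (DIM): unions as in (DP)(I) have dimension $\max_{s\in S}\dim Y_s$.
\end{itemize}
The sequel \cite{ES2} treats semibounded structures. It also makes explicit the assumption that $\WR$ is \emph{definably complete}, that is, that non-empty bounded definable subsets of $R$ have suprema. Savatovsky \cite{Sav} later obtained the three hypotheses for expansions by a $0$-dimensional set $P\sub\R$, provided that every non-empty definable subset of $\R$ has interior or an isolated point. All these results use (DP)(II) to find two adjacent semialgebraic pieces of a function. None of them applies when a Cantor set is definable.

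Question 4.10 of \cite{ES} asks for conditions that are necessary as well as sufficient. Ours involves only continuous functions of one variable. We call a function $f$ \emph{algebraic of degree $\le d$} on $U\sub R^n$ if there is a non-zero polynomial $P$ over $R$, of total degree at most $d$, with $P(x,f(x))=0$ for all $x\in U$.

\begin{defn}
The structure $\WR$ has \emph{generic algebraicity} (GA) if, for every definable family $\{f_t:I_t\to R\}$ of continuous functions on open intervals, there is $d\in\N$ such that each $f_t$ is algebraic of degree $\le d$ on some open subinterval of $I_t$.
\end{defn}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item $\WR$ is definably complete and has \textup{(GA)}.
\item Every structure elementarily equivalent to $\WR$ has \textup{(NS)}.
\item Some $\aleph_0$-saturated structure elementarily equivalent to $\WR$ has \textup{(NS)}.
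\end{enumerate}
If these hold, then for every definable family $\{f_t:X_t\sub R^n\to R\}$ of functions with open domains there are $r,D\in\N$ such that, whenever $f_t$ is $\CC^r$,
\begin{itemize}
\item[(a)] $f_t$ is algebraic of degree $\le D$ on $X_t$, if $X_t$ is definably connected,
\item[(b)] $f_t$ is semialgebraic, if $X_t$ is semialgebraic.
\end{itemize}
\end{theorem}

Since (DP)(I) and (DIM) imply (GA) (Proposition \ref{DPGA}), this recovers the theorem of \cite{ES} without (DP)(II). For the expansions that motivated the problem, no tameness hypothesis is needed at all.

\begin{theorem}\label{dich}
Suppose that $\WR$ is obtained by adding to $\CR$ any collection of sets $P\sub R^n$, for various $n$, each of which is discrete or has nowhere dense projections to all coordinate axes. Then $\WR$ has \textup{(NS)} if and only if it is definably complete and defines no discrete subring of $R$.

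In particular, if $R=\R$, then $\WR$ has \textup{(NS)} if and only if it does not define $\Z$.
\end{theorem}

The main ingredient is a gluing theorem. Put
$$r(1)=2,\qquad r(2)=5,\qquad r(d)=d^2\ \text{ for } d\ge 3.$$

\begin{theorem}\label{glue}
Assume that $\WR$ is definably complete. Let $X\sub R^n$ be open and definably connected, and let $f:X\to R$ be definable and $\CC^{r(d)}$. Suppose that every open box in $X$ contains an open box on which $f$ is algebraic of degree $\le d$. Then some irreducible polynomial of degree $\le d$ vanishes on the whole graph of $f$.

For all $d,n\ge1$, this fails with $r(d)-1$ in place of $r(d)$.
\end{theorem}

Over $\R$ this applies to arbitrary functions, as we may let every set be definable. It also lets us remove both uniformity and condition (II) from the countable version of the theorem of \cite{ES}.

\begin{theorem}\label{count}
Let $X\sub\R^n$ be open and connected, and let $f:X\to\R$ be smooth. If the graph of $f$ is covered by the zero sets of countably many non-zero polynomials, then $f$ is algebraic on $X$. If moreover $X$ is semialgebraic, then so is $f$.
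\end{theorem}

\begin{remark}$ $
\begin{enumerate}
\item Theorem \ref{dich} covers structures in which (DP)(II) fails, even among expansions of $\overline\R$ by one discrete set (Example \ref{cantor}). It becomes false if `nowhere dense' is replaced by `countable' (Example \ref{dense}).
\item Saturation cannot be omitted from Theorem \ref{main}(3), because (NS) is not preserved by elementary equivalence (Example \ref{nonelem}). So we answer \cite[Question 4.10]{ES} for theories, for $\aleph_0$-saturated structures, and for the structures of Theorem \ref{dich}. We do not characterize (NS) for every individual structure.
\item Question 4.11 of \cite{ES} asks whether a definable smooth function on a connected open set is the restriction of a semialgebraic function. The answer is no, already in $\la\overline\R,2^\Z\ra$ (Example \ref{slit}). Theorem \ref{main}(a) is a positive substitute.
\end{enumerate}
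\end{remark}

\noindent\textbf{Strategy of the proof.}
We do not look for adjacent pieces. The existence of a curve of degree $\le d$ having high contact with the graph of $f$ at a point is a closed condition on that point. So it holds everywhere once it holds on a dense set. At each point we take such an osculating curve of least degree. Where that degree is constant, differentiation shows that the curve does not move, as in the classical differential equations of Monge and Halphen for plane curves. B\'ezout's theorem then shows that the degree cannot jump. The optimal order requires, in addition, a case of the Cayley--Bacharach theorem. Functions of several variables are handled by restriction to lines.

For Theorem \ref{dich} we verify (GA), using a dichotomy of Fornasiero and Hieronymi \cite{FH} and the method of Friedman and Miller \cite{FM}. Hieronymi \cite{H} used such a combination over $\R$ to show that an expansion by a discrete set either defines $\Z$ or defines only subsets of $\R$ that have interior or are nowhere dense.

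\medskip
\noindent\emph{Structure of the paper.}
Section \ref{sec-prel} contains background and three lemmas. Section \ref{sec-main} proves Theorems \ref{glue}, \ref{count} and \ref{main}, and Section \ref{sec-dich} proves Theorem \ref{dich}. Section \ref{sec-ex} gives examples, including those for the optimality of $r(d)$, and two questions.

\section{Preliminaries}\label{sec-prel}

We use semialgebraic cell decomposition as in \cite{VDD}. Open boxes and intervals are non-empty, and $\Gamma(f)$ is the graph of $f$. A definable set is \emph{definably connected} if it has no proper non-empty definable relatively clopen subset.

We use the following properties of definably complete structures without comment \cite{Mi-IVP}. Intervals, and hence boxes and cells, are definably connected. The mean value theorem holds for definable functions. A continuous definable function on a non-empty closed bounded set attains its minimum.

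A definably complete $\WR$ is called \emph{restrained} if it defines no discrete subring of $R$. Subrings contain $1$.

\begin{fact}[{\cite[Theorem A, Lemma 51, Sections 1 and 5]{FH}}]\label{FH}
Let $\WR$ be definably complete.
\begin{enumerate}
\item If $\WR$ is restrained, $D\sub R^n$ is definable and discrete, and $h:R^n\to R$ is definable, then $h(D)$ is nowhere dense.
\item If $\WR$ is restrained and $p\in\N$, then every definable continuous function with open domain is $\CC^p$ on a dense open subset of its domain.
\item The non-negative part of a definable discrete subring is a model of Peano arithmetic, and its fraction field is dense in $R$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{degree}
For every semialgebraic family of subsets of $R^n$ there is $d$ such that each member with empty interior lies in the zero set of a non-zero polynomial of degree $\le d$.
\end{lemma}
\begin{proof}
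Describe the family by sign conditions on polynomials $P_1(t,x),\dots,P_l(t,x)$. Given $t$, take the product of those $P_i(t,-)$ that are not identically zero. A point of the member with parameter $t$ at which this product does not vanish is an interior point of that member.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.10]{ES}.

\begin{lemma}\label{algsa}
Assume that $\WR$ is definably complete. A definable continuous function $f$ that is algebraic on its open semialgebraic domain $X\sub R^n$ is semialgebraic.
\end{lemma}
\begin{proof}
Let $P\neq0$ vanish on $\Gamma(f)$. Take a cell decomposition of $R^{n+1}$ compatible with $P^{-1}(0)$ and $X\times R$. Over each open cell $C\sub X$ of the induced decomposition of $R^n$, the set $P^{-1}(0)$ is a finite disjoint union of graphs of continuous semialgebraic functions. As $C$ is definably connected, $f$ agrees on $C$ with one of them. The union of these cells is dense in $X$, so $\Gamma(f)$ is the closure in $X\times R$ of a semialgebraic set.
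\end{proof}

\begin{lemma}\label{necessary}
If $\WR$ has \textup{(NS)}, then it is definably complete and restrained.
\end{lemma}
\begin{proof}
If a non-empty bounded definable set has no supremum, then its set of upper bounds is clopen. The characteristic function of that set is smooth and not semialgebraic. So $\WR$ is definably complete.

Suppose that $\WR$ defines a discrete subring, with non-negative part $N$ and fraction field $Q$. We construct the exponential function. By Fact \ref{FH}(3), the map $(n,q)\mapsto p_n(q)=\sum_{k\le n}q^k/k!$ is definable on $N\times(Q\cap(0,1))$. Peano arithmetic proves that it increases with $n$, that $1\le p_n(q)\le3$, and that
$$p_n(q)\le\frac{p_{n+1}(q')-p_{n+1}(q)}{q'-q}\le p_n(q')\qquad\text{for } q<q'.$$
Hence $h(q)=\sup_{n\in N}p_n(q)$ satisfies $h(q)\le (h(q')-h(q))/(q'-q)\le h(q')\le 3$. It therefore extends to a definable continuous function on $(0,1)$ with $h'=h\ge1$. This function is smooth. No semialgebraic function has these properties over $\R$, and so, by Tarski's theorem, none has them over $R$. This contradicts (NS).
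\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{Contact of plane curves}

Let $\CP_e$ be the space of polynomials in $R[x,y]$ of total degree $\le e$. We use B\'ezout's theorem in the following form. If $P,Q\in R[x,y]$ are non-constant and coprime, then
$$\dim_R R[x,y]/(P,Q)\le\deg P\cdot\deg Q,$$
and equality implies that their homogeneous parts of top degree are coprime. Part (2) below is a case of the Cayley--Bacharach theorem (see \cite{EGH}), for which we include a proof.

\begin{lemma}\label{bezout}
Fix $a\in R$ and $p\in R[x]$. For $H\in R[x,y]$, let $\nu(H)\in\N\cup\{\infty\}$ be the order of vanishing of $H(x,p(x))$ at $a$. Let $P,Q$ be non-zero and coprime.
\begin{enumerate}
\item $\min\{\nu(P),\nu(Q)\}\le\deg P\cdot\deg Q$.
\item Suppose that $d\ge3$, $P,Q\in\CP_d$ and $\nu(P),\nu(Q)\ge d^2$. Then every $H\in\CP_d$ with $\nu(H)\ge d^2-1$ lies in $RP+RQ$.
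\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $\mathfrak a_m=\{H:\nu(H)\ge m\}=((x-a)^m,\,y-p(x))$ has codimension $m$ in $R[x,y]$. This gives (1).

In (2), B\'ezout's theorem forces $(P,Q)=\mathfrak a_{d^2}$ and $\deg P=\deg Q=d$, and the top forms $P_d,Q_d$ are coprime. It follows that each element of $(P,Q)$ of degree $\le d+1$ can be written as $AP+BQ$ with $A,B\in\CP_1$. Indeed, if $m=\max\{\deg A,\deg B\}>1$, then the parts of degree $m$ satisfy $A_mP_d+B_mQ_d=0$. So $(A_m,B_m)=(CQ_d,-CP_d)$ for some form $C$, and replacing $(A,B)$ by $(A-CQ,B+CP)$ lowers $m$.

Put $U=x-a$ and $V=y-p(a)$. Both $UH$ and $VH$ lie in $\mathfrak a_{d^2}$, so
$$UH=AP+BQ,\qquad VH=A'P+B'Q$$
with $A,B,A',B'\in\CP_1$. Then $(VA-UA')P=-(VB-UB')Q$. Both brackets have degree at most $2<d$, so they vanish by coprimality. Thus $A,B\in RU$, and $H\in RP+RQ$.
\end{proof}

\subsection{Functions of one variable}

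In this subsection and the next, $\WR$ is definably complete, $d\ge1$, and $r=r(d)$.

Let $f:I\to R$ be a definable $\CC^r$ function on an open interval. For $P\in R[x,y]$ write $P_f(x)=P(x,f(x))$. For $a\in I$, let $\nu_a$ be the function $\nu$ of Lemma \ref{bezout}, where $p$ is the Taylor polynomial of $f$ at $a$ of order $r$. Note that $\nu_a(PQ)=\nu_a(P)+\nu_a(Q)$. For $k\le r$ consider the linear map
$$M^k_a:P\mapsto\big(P_f(a),P_f'(a),\dots,P_f^{(k)}(a)\big).$$
Then $M_a^kP=0$ if and only if $\nu_a(P)>k$. On each $\CP_e$, the matrix of $M_a^k$ is continuous in $a$, and it is $\CC^1$ in $a$ if $k<r$. We say that $f$ is \emph{$d$-osculated at $a$} if $M^r_a$ is not injective on $\CP_d$.

\begin{prop}\label{onevar}
Suppose that $f$ is $d$-osculated at every point of $I$. Then there is an irreducible $P\in\CP_d$ with $P_f=0$ on $I$. Moreover, $P$ divides
\begin{enumerate}
\item every $H\in\CP_d$ such that $\nu_a(H)>r$ for some $a\in I$,
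\item every $H\in R[x,y]$ such that $H_f$ vanishes on some open subinterval.
\end{enumerate}
\end{prop}
\begin{proof}
Put $k_e=de$ for $1\le e<d$, and $k_d=r\ge d^2$. For $a\in I$, let $e(a)$ be the least $e\ge1$ such that $M_a^{k_e}$ is not injective on $\CP_e$, and let $P_a\ne0$ lie in its kernel. By minimality, $\deg P_a=e(a)$. Failure of injectivity is expressed by the vanishing of minors, so each set $\{a:e(a)\le j\}$ is closed in $I$.

The polynomial $P_a$ is irreducible. Indeed, if $P_a=P'P''$ with degrees $e',e''\ge1$, then $\nu_a(P')+\nu_a(P'')>d\,e(a)=k_{e'}+k_{e''}$, and one of the factors contradicts the minimality of $e(a)$. By Lemma \ref{bezout}(1),
\begin{equation}\label{div}
H\in\CP_d\ \text{ and }\ \nu_a(H)>d\,e(a)\quad\Longrightarrow\quad P_a\text{ divides }H.
\end{equation}
In particular, the kernel from which $P_a$ was chosen is the line $RP_a$.

\medskip
\noindent\textbf{Claim 1.} \emph{If $e(a)$ has a constant value $e$ on an open interval $J\sub I$, then the line $RP_a$ is constant on $J$. Hence $(P_a)_f=0$ on $J$ for each $a\in J$.}

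\begin{proof}[Proof of Claim 1]
By definable completeness, it suffices to show that $RP_a$ is locally constant. Put $k=k_e$, and restrict all maps $M^l_b$ to $\CP_e$. For a definable $\CC^1$ map $b\mapsto Q_b\in\CP_e$ with derivative $\dot Q_b$, and for $i<k$, we have
\begin{equation}\label{diff}
\frac{d}{db}\Big[(Q_b)_f^{(i)}(b)\Big]=(Q_b)_f^{(i+1)}(b)+(\dot Q_b)_f^{(i)}(b).
\end{equation}
Let $T=\{b\in J:\dim\ker M_b^{k-1}\ge2\}$. This set is closed in $J$.

On $J\sm T$, the $\CC^1$ matrix $M_b^{k-1}$ has kernel $RP_b$. By Cramer's rule we may locally scale $P_b$ so that it is definable and $\CC^1$ in $b$, and one fixed coefficient equals $1$. Since $M_b^kP_b=0$, formula \eqref{diff} gives $M_b^{k-1}\dot P_b=0$. So $\dot P_b\in RP_b$, and the fixed coefficient shows that $\dot P_b=0$. Thus $RP_b$ is locally constant on $J\sm T$.

Next we show that each $a\in T$ is isolated in $T$. Take $Q\in\ker M_a^{k-1}\sm RP_a$. Then $\nu_a(Q)=k$ and $Q$ is coprime to $P_a$, so $k\le e^2$ by Lemma \ref{bezout}(1). By the choice of $k_e$, this forces $e=d\ge3$ and $k=d^2$. Lemma \ref{bezout}(2) now gives
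$$\ker M_a^{k-2}=\ker M_a^{k-1}=RP_a+RQ.$$
Choose rows of $M_a^{k-2}$ that form a basis of its row space. For $b$ near $a$, the corresponding rows of $M_b^{k-2}$ remain independent, so their common kernel $V_b$ has dimension $2$. Note that $V_a=RP_a+RQ$. By Cramer's rule there is a definable $\CC^1$ map $b\mapsto Q_b\in V_b$ with $Q_a=Q$. Applying \eqref{diff} at $a$ to the chosen rows, and using $M_a^{k-1}Q=0$, we get $\dot Q_a\in V_a=\ker M_a^{k-1}$.

Put $h(b)=(Q_b)_f^{(k-1)}(b)$. By \eqref{diff}, $h'(a)=Q_f^{(k)}(a)\ne0$. On the other hand, if $b\in T$ is near $a$, then the inclusion $\ker M_b^{k-1}\sub V_b$ is an equality, so $h(b)=0$. Hence $a$ is isolated in $T$.

It follows that $RP_b$ has constant values $RP^-$ and $RP^+$ on small intervals to the left and right of $a$. The functions $P^\pm_f$ vanish on these intervals, so $M_a^kP^\pm=0$ by continuity. Thus $RP^-=RP_a=RP^+$.
\end{proof}

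\noindent\textbf{Claim 2.} \emph{The function $a\mapsto e(a)$ is constant on $I$.}

\begin{proof}[Proof of Claim 2]
Let $F$ be the set of points of $I$ near which it is not constant. This set is definable and closed in $I$, and it suffices to show that it is empty. Otherwise, choose $a\in F$ with $e(a)$ maximal. There is an open interval $J\sub I$ around $a$ such that $e(b)\ge e(a)$ for all $b\in J$. Thus $e(c)=e(a)$ for all $c\in F\cap J$.

Let $b\in J\sm F$, and let $J'$ be the largest open interval in $J\sm F$ containing $b$. The endpoint $c$ of $J'$ on the side of $a$ belongs to $F\cap J$. By Claim 1, $(P_b)_f=0$ on $J'$, so $\nu_c(P_b)>r$. By \eqref{div}, $P_c$ divides $P_b$. As $P_b$ is irreducible, $e(b)=e(c)=e(a)$. So the function is constant on $J$, contradicting $a\in F$.
\end{proof}

By the two claims, one polynomial $P$ serves as $P_a$ for all $a\in I$. Statement (1) follows from \eqref{div}. Statement (2) holds because coprime polynomials have finitely many common zeros.
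\end{proof}

\subsection{Functions of several variables}

For a definable $\CC^r$ function $f$ on an open set $X\sub R^n$, let
$$Z(f)=\{(a,v)\in X\times R^n:\ s\mapsto f(a+sv)\text{ is $d$-osculated at }0\}.$$

\begin{prop}\label{sevvar}
Suppose that $X$ is definably connected and $Z(f)$ is dense in $X\times R^n$.
\begin{enumerate}
\item If $H$ is a polynomial and $H(x,f(x))=0$ on some open box in $X$, then $H(x,f(x))=0$ on $X$.
\item $f$ is algebraic of degree $\le D$ on $X$, where $D$ depends only on $n$ and $d$.
\end{enumerate}
\end{prop}
\begin{proof}
The set $Z(f)$ is defined by the vanishing of minors that are continuous in $(a,v)$. So it is all of $X\times R^n$. Hence, for an open box $B\sub X$ and $a,b\in B$, Proposition \ref{onevar} applies to the function
$$f_{a,b}(s)=f(a+s(b-a))$$
on an open interval containing $[0,1]$. Let $P_{a,b}(s,y)$ be the resulting irreducible polynomial.

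(1) Let $O$ be the interior of $\{x\in X:H(x,f(x))=0\}$. Suppose that an open box $B\sub X$ contains a point $a\in O$, and let $b\in B$. By Proposition \ref{onevar}(2), $P_{a,b}$ divides $H(a+s(b-a),y)$, so $H(b,f(b))=0$. Thus $B\sub O$. It follows that $O$ is clopen in $X$, and so $O=X$.

(2) Fix a bounded open box $B\sub X$ and $a\in B$. Let $p$ be the Taylor polynomial of $f$ at $a$ of order $r$. Let $W$ be the set of $(b,y)\in B\times R$ such that $H(1,y)=0$ for every $H\in\CP_d$ for which $s^{r+1}$ divides $H\big(s,p(a+s(b-a))\big)$. Then $W$ belongs to a semialgebraic family that depends only on $n$ and $d$. The parameters are $a$, the endpoints of $B$, and the coefficients of $p$.

For fixed $b$, the polynomials $H$ in question include $P_{a,b}$, and by Proposition \ref{onevar}(1) they are all multiples of it. So the fiber $W_b$ is the zero set of $P_{a,b}(1,y)$, and it contains $f(b)$. It is also finite. Otherwise the irreducible polynomial $P_{a,b}$ would be a scalar multiple of $s-1$, and would not vanish on $\Gamma(f_{a,b})$. Thus $W$ has empty interior and contains the graph of $f$ over $B$. Now apply Lemma \ref{degree} and part (1).
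\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Suppose that $P\ne0$ has degree $\le d$ and $P(x,f(x))=0$ on an open box $B$. For $a$ in a dense subset of $B$, the polynomial $P(a,y)$ is not zero. For such $a$ and every $v$, the polynomial $P(a+sv,y)$ shows that $(a,v)\in Z(f)$. Hence $Z(f)$ is dense.

Among all such pairs $(P,B)$, choose one with $\deg P$ least. Then $P$ is irreducible, because if a product of two continuous functions vanishes on $B$, one of them vanishes on a smaller box. By Proposition \ref{sevvar}(1), $P$ vanishes on $\Gamma(f)$. Optimality is proved in Example \ref{sharp}.
\end{proof}

The next proof uses Baire category in the same way as the theorem of Corominas and Sunyer Balaguer \cite{CS} characterizing polynomials.

\begin{proof}[Proof of Theorem \ref{count}]
Let every subset of every $\R^m$ be definable, and let $P_1,P_2,\dots$ be the given polynomials.

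First let $n=1$. Let $F$ be the closed set of points of $X$ near which $f$ is not algebraic. By Theorem \ref{glue}, near each point of $X\sm F$ there is an irreducible $Q$ with $Q_f=0$. It is unique up to a scalar, so one $Q$ works on each component of $X\sm F$. It therefore suffices to show that $F=\emptyset$. By Theorem \ref{glue} again, $F$ has no isolated point.

If $F\ne\emptyset$, Baire's theorem gives an open interval $J\sub X$ meeting $F$, and some $P=P_i$, with $P_f=0$ on $F\cap J$. As $F$ has no isolated point, all derivatives of $P_f$ vanish on $F\cap J$. Let $J'$ be a component of $J\sm F$, with irreducible polynomial $Q$, and let $c\in F\cap J$ be an endpoint of $J'$. Both $P_f$ and $Q_f$ vanish to infinite order at $c$. Lemma \ref{bezout}(1), applied to a Taylor polynomial of $f$ of high order, shows that $Q$ divides $P$. So $P_f=0$ on every such $J'$, and hence on $J$. This contradicts $F\cap J\neq\emptyset$.

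Now let $n$ be arbitrary. By Baire's theorem, for some $P=P_i$ the interior $O$ of $\{x\in X:P(x,f(x))=0\}$ is non-empty. Let $B\sub X$ be an open box meeting $O$. By Baire's theorem again, there is $a\in B\cap O$ such that no $P_j(a,y)$ is the zero polynomial. For each $b\in B$, the case $n=1$ gives an irreducible polynomial vanishing on the graph of $s\mapsto f(a+s(b-a))$ over an open interval containing $[0,1]$. It divides $P(a+s(b-a),y)$, so $P(b,f(b))=0$. Thus $B\sub O$, and $O=X$ by connectedness. The last assertion follows from Lemma \ref{algsa}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assume (1), and let $\{f_t:X_t\to R\}$ be a definable family with open domains. The continuous functions of the form $s\mapsto f_t(a+sv)$ on bounded open intervals form a definable family. Let $d\ge 1$ be given by (GA) for this family, and put $r=r(d)$.

Suppose that $f_t$ is $\CC^r$, and let $(a,v)\in X_t\times R^n$. Every small interval around $0$ contains an interval on which $s\mapsto f_t(a+sv)$ is algebraic of degree $\le d$. For $s$ in that interval, $(a+sv,v)\in Z(f_t)$. So $Z(f_t)$ is dense, and Proposition \ref{sevvar}(2) gives (a). If $X_t$ is semialgebraic, the same proposition shows that $f_t$ is algebraic on each open cell of a cell decomposition of $X_t$. By continuity, the product of the corresponding polynomials vanishes on $\Gamma(f_t)$. Lemma \ref{algsa} gives (b). In particular, $\WR$ has (NS).

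Condition (1) depends only on the theory of $\WR$. Indeed, for a fixed formula and a fixed $d$, one sentence says that every continuous function on an open interval defined by an instance of that formula is algebraic of degree $\le d$ on a subinterval. Hence (1) implies (2). Clearly (2) implies (3).

For (3)$\Rightarrow$(1), we may assume that $\WR$ itself is $\aleph_0$-saturated and has (NS). By Lemma \ref{necessary}, it is definably complete and restrained. Suppose that (GA) fails for some family. By saturation, some member $f:I\to R$ is not algebraic, of any degree, on any subinterval. By Fact \ref{FH}(2), for each $p$ there is a subinterval on which $f$ is $\CC^p$. By saturation again, $f$ is smooth on some subinterval. There it is semialgebraic by (NS), and hence algebraic by Lemma \ref{degree}. This is a contradiction.\qed

\section{Proof of Theorem \ref{dich}}\label{sec-dich}

One direction is Lemma \ref{necessary}. For the other, assume that $\WR$ is definably complete and restrained. By Theorem \ref{main}, it suffices to prove (GA).

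By Fact \ref{FH}(1), the discrete sets among the added predicates also have nowhere dense projections to the axes. A given definable family involves only finitely many predicates. Passing to a reduct, we may therefore assume throughout this section that \emph{there is a non-empty nowhere dense definable set $E\sub R$ such that $\WR$ is an expansion of $\CR$ by subsets of powers of $E$}.

\subsection{Controlled sets}

Let $\CW$ be a finite collection of semialgebraic subsets of $R^m\times R^n$. For $x,x'\in R^n$, write $x\sim_\CW x'$ if
$$(u,x)\in W\iff(u,x')\in W\qquad\text{for all }W\in\CW\text{ and }u\in E^m.$$
Call $A\sub R^n$ \emph{controlled} if it is a union of $\sim_\CW$-classes for some $m$ and $\CW$. We may always increase $m$ by adding dummy variables.

Suppose that $A\sub R^{n+1}$ is controlled. Take a cell decomposition of $R^{m+n+1}$ compatible with the sets that control it. Let $\CW$ be the induced decomposition of $R^{m+n}$. Let $g_1,\dots,g_l:R^{m+n}\to R$ be the functions whose graphs are cells, extended by $0$. For $w=(j,u)\in\{1,\dots,l\}\times E^m$, write $g_w(x)=g_j(u,x)$. Then:
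\begin{itemize}
\item[$(*)$] if $x\sim_\CW x'$, and $y-g_w(x)$ has the same sign as $y'-g_w(x')$ for every $w$, then $(x,y)\in A\iff(x',y')\in A$.
\end{itemize}
In particular, the boundary of the fiber $A_x$ lies in the closure of the set of all $g_w(x)$.

Over $\R$, the next lemma is due to Friedman and Miller \cite{FM}. We give a proof in order to check that definable completeness suffices.

\begin{lemma}\label{control}
Every definable set is controlled.
\end{lemma}
\begin{proof}
Semialgebraic sets are controlled, and every subset of $E^n$ is controlled by the diagonal $\{(u,x):u=x\}$. Controlled sets are closed under Boolean operations and under preimages by semialgebraic maps. It remains to show that the projection to $R^n$ of a controlled set $A\sub R^{n+1}$ is controlled.

Applying a semialgebraic bijection $R\to(-1,1)$ in the last coordinate, we may assume that $A\sub R^n\times(-1,1)$. In $(*)$ we may then truncate the $g_j$ to take values in $[-1,1]$, and include the constants $\pm1$ among them. Enlarge $\CW$ so that $x\sim_\CW x'$ implies that each expression
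$$g_{w_1}-g_{w_2}-g_{w_3}+g_{w_4}$$
has the same sign at $x$ and at $x'$. In particular, the $g_w(x)$ and the $g_w(x')$ are then ordered in the same way.

Let $(x,y)\in A$ and $x\sim_\CW x'$. It suffices to find $y'$ as in $(*)$. If $y=g_w(x)$ for some $w$, take $y'=g_w(x')$. Otherwise the indices are partitioned into the non-empty definable sets
$$L=\{w:g_w(x)<y\},\qquad U=\{w:g_w(x)>y\}.$$
Put $\alpha=\sup_{w\in L}g_w(x')$ and $\beta=\inf_{w\in U}g_w(x')$, so that $\alpha\le\beta$. Then $y'=(\alpha+\beta)/2$ works, unless $\alpha=\beta=g_{w_0}(x')$ for some $w_0$.

Suppose that this happens. By symmetry, let $w_0\in L$. Then $\{g_w(x'):w\in U\}$ has no least element, and so neither has $\{g_w(x):w\in U\}$. The latter set has an infimum, so there are $w_1,w_2\in U$ with $0<g_{w_1}(x)-g_{w_2}(x)<y-g_{w_0}(x)$. Hence
$$g_w(x)-g_{w_0}(x)>g_{w_1}(x)-g_{w_2}(x)>0\qquad\text{for all }w\in U.$$
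The same inequalities hold at $x'$. They give $\beta>\alpha$, a contradiction.
\end{proof}

\subsection{Towards generic algebraicity}

Let $S\sub R$ be non-empty, closed, nowhere dense and definable. Its complement is a disjoint union of maximal open intervals, which we call \emph{gaps}. Let $D(S)$ consist of the midpoints of the bounded gaps and one point from each unbounded gap. This set is definable and discrete, and between any two points of $S$ there is a point of $D(S)$.

\begin{lemma}\label{sparse}
If $S\sub R$ is definable and nowhere dense, and $g:R^m\to R$ is semialgebraic, then $g(S^m)$ is nowhere dense.
\end{lemma}
\begin{proof}
We may assume that $S$ is closed and non-empty. The set $S_0\sub S$ of endpoints of gaps is dense in $S$. It is a projection of the discrete definable set
$$\{(e,c)\in S\times D(S): e\text{ is an endpoint of the gap containing }c\}.$$
By Fact \ref{FH}(1), every image of $S_0^k$ under a definable function to $R$ is nowhere dense.

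Partition $R^m$ into cells on which $g$ is continuous. For each such cell $C$, some coordinate projection $\pi$ maps $C$ homeomorphically onto an open cell in some $R^k$. Write $g=h\circ\pi$ on $C$, with $h$ continuous on $\pi(C)$. Then $g(S^m\cap C)\sub h(S^k\cap\pi(C))$. The latter set lies in the closure of the nowhere dense set $h(S_0^k\cap\pi(C))$.
\end{proof}

\begin{lemma}\label{constant}
Let $I$ be an open interval. A definable function $\sigma:I\to R$ with nowhere dense image is constant on some open subinterval.
\end{lemma}
\begin{proof}
Let $S$ be the closure of the image, and put $D=D(S)$. By Lemma \ref{control}, the set $A=\{(c,x)\in R\times I:\sigma(x)<c\}$ is controlled. Take $g_1,\dots,g_l$ as in $(*)$. For $c\in D$, the boundary of $A_c$ lies in the closure of $\bigcup_jg_j((E\cup D)^{m+1})$. This closure is nowhere dense by Lemma \ref{sparse}, so some open interval $J\sub I$ avoids it. For each $c\in D$, the set $A_c$ either contains $J$ or is disjoint from it. Since $D$ separates the points of $S$, the function $\sigma$ is constant on $J$.
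\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Let $\{f_t:I_t\to R\}$ be a definable family of functions on open intervals. By Lemma \ref{control}, the set $\Gamma=\{(t,x,f_t(x)):x\in I_t\}$ is controlled. So there are finitely many polynomials $P_i(u,t,x,y)$ such that membership of $(t,x,y)$ in $\Gamma$ depends only on the signs of $P_i(u,t,x,y)$ for $u\in E^m$. Let $d$ bound their degrees.

Fix $t$. Divide each non-zero polynomial $P_i(u,t,-,-)\in\CP_d$, $u\in E^m$, by the largest absolute value of its coefficients. Let $C\sub\CP_d$ be the closure of the set of polynomials so obtained. Then $C$ is definable, closed and bounded, and $0\notin C$. By Lemma \ref{sparse}, each coefficient takes a nowhere dense set of values on $C$.

We claim that for each $x\in I_t$, some $Q\in C$ vanishes at $(x,f_t(x))$. Otherwise $|Q(x,f_t(x))|$ has a positive lower bound for $Q\in C$. As $C$ is bounded, there is then $\eta>0$ such that every $Q\in C$ has the same sign at $(x,f_t(x))$ and at $(x,f_t(x)+\eta)$. This gives $(t,x,f_t(x)+\eta)\in\Gamma$, which is absurd.

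Let $\sigma(x)$ be the lexicographically least $Q\in C$ that vanishes at $(x,f_t(x))$. Applying Lemma \ref{constant} to the coefficients of $\sigma$ one after another, we find an interval on which $\sigma$ is constant. On that interval $f_t$ is algebraic of degree $\le d$. This proves (GA).
\end{proof}

\section{Examples}\label{sec-ex}

We first compare (GA) with the hypotheses of \cite{ES}.

\begin{prop}\label{DPGA}
\textup{(DP)(I)} and \textup{(DIM)} imply \textup{(GA)}.
\end{prop}
\begin{proof}
Given a definable family $\{f_t:I_t\to R\}$, write $\{(t,x,f_t(x)):x\in I_t\}=\bigcup_{s\in S}Y_s$ as in (DP)(I). Let $d$ be given by Lemma \ref{degree} for the semialgebraic family of fibers $(Y_s)_t\sub R^2$. For fixed $t$, we have $\Gamma(f_t)=\bigcup_{s\in S}(Y_s)_t$. By (DIM), the projection of one of these sets to $I_t$ contains an open interval. On it, $f_t$ is algebraic of degree $\le d$.
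\end{proof}

\begin{example}\label{cantor}
Friedman, Kurdyka, Miller and Speissegger \cite{FKMS} construct a Cantor set $K\sub\R$ such that $\la\overline\R,K\ra$ does not define $\Z$, although it defines an isomorphic copy of $\la\overline\R,\N\ra$. By Theorem \ref{dich}, this structure has (NS). It fails (DP)(II), because $K$ has no isolated point. It is interdefinable with the expansion of $\overline\R$ by the discrete set $D(K)$, whose set of accumulation points is $K$.
\end{example}

\subsection{Optimality}

\begin{example}\label{sharp}
\emph{The order $r(d)$ in Theorem \ref{glue} cannot be lowered.} We work over $\R$, with all sets definable. It suffices to treat $n=1$, since we can add dummy variables. Let $c:(0,1)\to\R$ be the Cantor function. It is continuous, non-constant, and locally constant on a dense open set.

For $d=1$, a primitive of $c$ is $\CC^1$ and locally affine on a dense open set, but it is not affine.

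For $d=2$, we use Halphen's form of the differential equation of conics: a $\CC^2$ function with $f''>0$ on an interval has its graph in a conic if and only if $(f'')^{-2/3}$ is a polynomial of degree $\le2$. This is checked directly, since up to adding an affine function such an $f$ is a constant multiple of $x^2$, of $1/(x-x_0)$, or of the square root of a polynomial of degree $\le 2$ with non-zero discriminant. Choose $u>0$ with $u''=c$, and $f$ with $f''=u^{-3/2}$. Then $f$ is $\CC^4$, and it is algebraic of degree $\le2$ near each point of a dense open set. Its graph lies in no conic.

For $d\ge3$, let $f(x)=x^d$ for $x\le0$. For $x\ge0$, let $f(x)$ be the unique $y\ge0$ with $y+y^d=x^d$. The second branch is analytic, with expansion $x^d-x^{d^2}+\cdots$ at $0$. So $f$ is $\CC^{d^2-1}$. An irreducible polynomial vanishing on $\Gamma(f)$ would be a scalar multiple of $y-x^d$, which does not vanish on the second branch.
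\end{example}

\begin{example}\label{dense}
\emph{Theorem \ref{dich} fails for countable sets.} Let $K$ be a countable elementary substructure of the o-minimal structure $\la\overline\R,\exp\ra$, and fix a positive $\tau\in\R\sm K$. Put
$$P=K^{<0}\cup\{a+\tau e^a:a\in K^{>0}\}.$$
Every open subset of $\R$ definable in the dense pair $\la\overline\R,\exp,K\ra$ is a finite union of intervals \cite{VDD-dense}. Hence $\la\overline\R,P\ra$ does not define $\Z$. It does define $K$, and therefore also the set $\{(a,b)\in K^2:a+\tau b\in P^{>0}\}$. As $1$ and $\tau$ are linearly independent over $K$, this set is the graph of $\exp$ on $K^{>0}$. Taking its closure defines $\exp$ on $(0,\infty)$.
\end{example}

\begin{example}\label{slit}
\emph{In Theorem \ref{main}(a), the function need not be the restriction of a semialgebraic function.} We work in $\la\overline\R,2^\Z\ra$, which satisfies (DP)(I) and (DIM) by \cite{ES}. Let $h(x)$ be the distance from $x$ to $2^\Z$ for $x>0$, and let $h(x)=0$ for $x\le0$. Put $\gamma=\{(x,h(x)):x\ge0\}$ and $X=\R^2\sm\gamma$. Then $X$ is open, and it is connected because it is homeomorphic to the plane minus a ray. With $\rho=\sqrt{x^2+y^2}$, define on $X$
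$$f(x,y)=\operatorname{sgn}(y-h(x))\sqrt{\rho+x}.$$
For $x<0$ we have $f=y/\sqrt{\rho-x}$. Near every other point of $X$, the sign is constant and $\rho+x>0$. So $f$ is definable and smooth.

Every extension of $f$ to $\R^2$ is discontinuous at all points of $\gamma$ other than the origin. The discontinuities of a semialgebraic function on $\R^2$ lie in an algebraic curve, whereas $\gamma$ contains segments of infinitely many lines. Hence $f$ has no semialgebraic extension.
\end{example}

Our last example uses the following results on $\R_{an}$, the real field with restricted analytic functions.

\begin{fact}\label{hahn}$ $
\begin{enumerate}
\item \textup{(\cite[Section 2]{DMM})} The Hahn field $\R((t^\Q))$, with $t$ positive infinitesimal and restricted analytic functions evaluated by their Taylor series, is an elementary extension of $\R_{an}$.
\item \textup{(\cite[Section 8.6]{Mil}, extending \cite{VDD-two})} Let $K$ be an elementary extension of $\R_{an}$. Let $A$ be a subgroup of $K^{>0}$ containing $2$, such that for each $x>0$ there is exactly one $a\in A$ with $a\le x<2a$. Then $\la K,A\ra$ is an elementary extension of $\la\R_{an},2^\Z\ra$.
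\end{enumerate}
\end{fact}

\begin{example}\label{nonelem}
\emph{There is an expansion of $\overline\R$ that has \textup{(NS)} but not \textup{(GA)}.} By Theorem \ref{main}, its $\aleph_0$-saturated elementary extensions then fail (NS). The idea of letting polynomials of growing degree accumulate at a point is taken from Le Gal and Rolin \cite{LR}.

The series
$$G(s,y)=\sum_{n\ge0}y^n\prod_{j=1}^n(s-2^{-j})$$
defines an analytic function for $|s|,|y|<1$, whose Taylor coefficients at the origin are rational. For $k\ge1$, the function $G(2^{-k},y)$ is a polynomial over $\Q$ of degree exactly $k-1$. Let $g$ be the restriction of $G$ to
$$\{(s,y):s\in2^\Z,\ 0<y<s\le1/2\},$$
and let $\WR=\la\overline\R,2^\Z,g\ra$. The graph of a polynomial of degree $m\ge1$ is an irreducible curve of degree $m$. So the family $\{g(s,-)\}$ violates (GA).

Let $K=\R((t^\Q))$ and $A=2^\Z t^\Q$. Since $\WR$ is a reduct of $\la\R_{an},2^\Z\ra$, Fact \ref{hahn} gives an elementary extension $\widetilde K=\la K,<,+,\cdot,A,g\ra$ of $\WR$. Let $\delta$ be any derivation of the field $\R$, and extend it to $K$ coefficientwise. Then
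$$\theta(z)=\sum_{n\ge0}\frac{t^n\delta^n(z)}{n!}$$
is a field automorphism of $K$, whose inverse is obtained from $-\delta$. It preserves the order and the valuation, and it fixes $A$ pointwise.

It also commutes with $g$. Indeed, let $(s,y)$ lie in the domain of $g$ in $\widetilde K$. If $s=2^{-k}$ with $k\in\N$, then $g(s,-)$ is a polynomial over $\Q$. Otherwise $s$ and $y$ are both infinitesimal. Then $g(s,y)$ is the sum of a power series over $\Q$ that converges in the valuation topology, and $\theta$ is continuous for that topology. So $\theta$ is an automorphism of $\widetilde K$.

Now let $f$ be a function definable in $\WR$ over a finite tuple $c$, and let $x$ be a real point of its domain. If $\delta$ vanishes on $c$ and $x$, then $\theta$ fixes $c$ and $x$. It therefore fixes $f(x)$, and so $\delta(f(x))=0$. As this holds for every such $\delta$, the number $f(x)$ is algebraic over $\Q(c,x)$. Thus $\Gamma(f)$ is covered by the zero sets of the countably many non-zero polynomials over $\Q(c)$. If $f$ is smooth with open semialgebraic domain, then Theorem \ref{count}, applied to each of the finitely many components of the domain, shows that $f$ is semialgebraic.
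\end{example}

\subsection{Open questions}

\begin{question}\textbf{Degrees without a bound.}
By Example \ref{nonelem}, the bound in (GA) is not necessary for (NS) in an individual structure. We do not know whether (GA) remains sufficient without it.

\emph{Let $\WR$ expand $\overline\R$, and suppose that every definable continuous function on an open interval is semialgebraic on some open subinterval. Does $\WR$ have \textup{(NS)}?}
\end{question}

\begin{question}\textbf{The order needed for semialgebraicity.}
For $d\ge3$, the function in Example \ref{sharp} has only two pieces, so it is semialgebraic.

\emph{In Theorem \ref{glue}, with $X$ semialgebraic, what is the least order of differentiability that forces $f$ merely to be semialgebraic?}
\end{question}

\end{document}
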